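\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tP}{\widetilde P}

\begin{document}
\title{Spectral rigidity and density for finite holonomy flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed surface of genus at least $2$, we characterize the sets of closed curves whose lengths locally determine flat metrics with holonomy of every finite order $q$. They are exactly the sets whose geodesics are dense in the unit tangent bundle. Any other set admits isospectral deformations once $q$ is large. The simple closed curves are known to be spectrally rigid for $q\leq 2$; for them we construct such deformations in every genus and for every $q\geq 8$. We also prove that density is necessary for a set of curves to determine smooth negatively curved metrics.
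\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the sets of closed curves whose lengths determine a flat metric on a closed oriented surface $S$ of genus $g\geq 2$. A \emph{flat metric} is a Euclidean cone metric whose cone angles all exceed $2\pi$. It is \emph{$q$--flat} if the order of its holonomy divides $q$, and $\Flat_q(S)$ denotes the space of $q$--flat metrics up to isotopy. A set $\Sigma$ of homotopy classes of closed curves assigns to each metric $m$ the vector of lengths
\[ \lambda_\Sigma(m)=(\ell_m(\gamma))_{\gamma\in\Sigma}\in\R^\Sigma. \]
We call $\Sigma$ \emph{spectrally rigid} over a space of metrics if $\lambda_\Sigma$ is injective there, and \emph{locally spectrally rigid} if its fibers are discrete.

Duchin, Leininger and Rafi \cite{DLR} proved that the simple closed curves are spectrally rigid over unit area $2$--flat metrics. They also showed that a set of simple closed curves has this property exactly when it is dense in the space of projective measured foliations. For $q\geq3$, Loving \cite{Loving} proved rigidity of the larger set of \emph{$q$--simple} curves, which come from simple curves on branched covers. Both arguments work by detecting cylinders, and Fu and Leininger \cite{FL} found that for $q\geq 3$ there may be no embedded cylinders to detect. This leaves open whether simple closed curves suffice when $q\geq3$, and more generally which sets of curves do.

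In Section~\ref{S:examples} we construct, in every genus and for every $q\geq8$, deformations of $q$--flat metrics that preserve the area and the length of every simple closed curve; see Theorem~\ref{T:simple}. These examples are an instance of a general dichotomy. Say that $\Sigma$ is \emph{dense} if, for a hyperbolic metric on $S$, the vectors tangent to its geodesics are dense in the unit tangent bundle. This does not depend on the hyperbolic metric. A \emph{$\Sigma$--isospectral family with $N$ parameters} is a continuous map $\R^N\to\Flat_q(S)$ along which $\lambda_\Sigma$ and the area are constant, and under which every isometry class has countable preimage.

\begin{theorem}\label{T:main}
Let $\Sigma$ be any set of closed curves on $S$.
\begin{enumerate}
\item If $\Sigma$ is not dense, then there is $c>0$ such that, for all sufficiently large $q$, the space $\Flat_q(S)$ contains a $\Sigma$--isospectral family with at least $cq$ parameters.
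\item If $\Sigma$ is dense, then it is locally spectrally rigid over $\Flat_q(S)$ for every $q\geq1$.
\end{enumerate}
\end{theorem}

The word ``locally'' cannot be removed from (2); see Section~\ref{S:sets}. The proof of (1) passes through smooth metrics and gives the following, in which metrics are topologized by uniform convergence of their distance functions.

\begin{theorem}\label{T:smooth}
Suppose $\Sigma$ is not dense. Among smooth negatively curved metrics on $S$, those for which some open disk is disjoint from all the geodesics of $\Sigma$ form an open and dense set. Each of them lies in an infinite dimensional family of negatively curved metrics with the same area and the same $\lambda_\Sigma$.
\end{theorem}

So the marked length spectrum rigidity theorem of Otal \cite{Otal} and Croke \cite{Croke} fails as soon as one discards the closed geodesics that meet some nonempty open set of unit vectors, however small. It also follows that a finitely generated subgroup of $\pi_1(S)$ is spectrally rigid over negatively curved metrics if and only if it has finite index.

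Birman and Series \cite{BS} proved that geodesics with boundedly many self-intersections are nowhere dense in a hyperbolic surface, and it is observed in \cite{DLR} that this obstructs rigidity. Their theorem does not extend to all non-dense sets, since a proper closed invariant set of a hyperbolic geodesic flow can project onto the surface \cite[Theorem B2]{AGK}. Theorem~\ref{T:smooth} says that a small change of metric always opens a gap. Many sufficient conditions for rigidity in negative curvature are known; see Cantrell--Reyes \cite{CR}, who also survey work of Sawyer, Hao, and Gogolev--Rodriguez Hertz, and see Cantrell \cite{Can1,Can2}. The set of all curves is rigid over all flat metrics by Bankovic--Leininger \cite{BL}. Our proof of (1) uses the equally spaced directions supplied by the holonomy cover, as does the main argument of \cite{FL}. Our proof of (2) is algebraic, and rests on a form of B\"uchi's problem on squares in function fields \cite{Vojta,SV}. The lengths of the saddle connections crossing a cylinder were used in a related way by Cantrell and Pollicott \cite{CP} to find rationally independent lengths on a translation surface.

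\section{Notation}\label{S:notation}

A \emph{curve} is a nontrivial free homotopy class of unoriented loops. Let $\tS$ be the universal cover of $S$, let $\Gamma=\pi_1(S)$, and let $\G$ be the space of ordered pairs of distinct points of the circle at infinity. For a set of curves $\Sigma$, let $\Lambda=\Lambda(\Sigma)\subset\G$ be the closure of the set of pairs of fixed points of all elements of $\Gamma$ representing curves in $\Sigma$. Then $\Lambda$ is $\Gamma$--invariant, and $\Sigma$ is dense exactly when $\Lambda=\G$.

A \emph{metric} on $S$ will be either flat, or smooth and negatively curved. Its lift to $\tS$ is CAT(0) and Gromov hyperbolic; see \cite{BH}. Local geodesics in $\tS$ are geodesics, and closed local geodesics in $S$ minimize length in their homotopy classes. Every pair in $\G$ is joined by a geodesic, and two geodesics joining the same pair bound a flat strip. Since $\Gamma$ preserves orientation, every geodesic joining the fixed points of an element is an axis of that element.

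A \emph{$\Lambda$--geodesic} is a complete geodesic with endpoints in $\Lambda$, or its projection to $S$. A subset of $S$ is \emph{hidden} for a metric if it meets no $\Lambda$--geodesic. We write $m_n\to m$ when the distance functions converge uniformly on $S\times S$.

\begin{lemma}\label{L:limits}
Suppose $m_n\to m$. Any sequence of $m_n$--geodesic lines or rays based in a compact subset of $\tS$ has a subsequence that converges, together with its endpoints, to an $m$--geodesic. Consequently, the set of hidden points of $m$ is open, and a compact set hidden for $m$ is hidden for $m_n$ when $n$ is large.
\end{lemma}

\begin{proof}
On balls much smaller than the injectivity radius of $m$, and for large $n$, the distance functions $\tilde d_n,\tilde d$ of $\tS$ agree with those of $S$. Subdividing geodesics shows that for each $\epsilon>0$ we eventually have $|\tilde d_n-\tilde d|\leq\epsilon\tilde d+\epsilon$. The first statement now follows from the Arzel\`a--Ascoli theorem and the stability of quasi-geodesics. As $\Lambda$ is closed, limits of $\Lambda$--geodesics are $\Lambda$--geodesics, which gives the rest.
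\end{proof}

The \emph{excess} of a cone point is its angle minus $2\pi$. The $q$--flat metrics are the metrics $|s|^{2/q}$, where $s\neq0$ is a holomorphic $q$--differential for some complex structure on $S$. We topologize $\Flat_q(S)$ as a quotient of the bundle of these differentials over Teichm\"uller space, and we do not normalize area. A zero of order $k$ has excess $2\pi k/q$, and there are $q(2g-2)$ zeros counted with multiplicity. A \emph{saddle connection} is a segment between cone points with no cone point in its interior. Its \emph{period} is the integral of a branch of $s^{1/q}$ along it, and its length is the absolute value of its period.

If the holonomy has order $d$, its kernel defines a connected cyclic branched cover $Y\to S$ of degree $d$, the \emph{holonomy cover}. This is a translation surface $(Y,\omega)$, where $\omega^q$ is the lift of $s$, and the covering group rotates directions by the multiples of $2\pi/d$. We use two facts about translation surfaces. First, in a direction with no saddle connection, every infinite ray is dense \cite[Theorem 1.8]{MT}. Second, write $h_t(x,y)=(x+ty,y)$. By a theorem of Smillie and Weiss \cite{SW}, the closure of $\{h_tY\}_{t\in\R}$ in its stratum contains a surface that decomposes into horizontal cylinders.

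To pass between flat and smooth metrics, fix a complex structure with hyperbolic metric $m_0$. A positive measure $\mu$ of mass $4\pi(g-1)$ determines a unique conformal metric $m_\mu=e^{2f}m_0$ with curvature measure $-\mu$ and with $f$ of mean zero. It is flat if $\mu$ has finite support, and smooth and negatively curved if $\mu$ has a smooth positive density. Up to scale, every metric arises in this way from its own complex structure. We match smooth structures by small isotopies without further comment. The following is a special case of Reshetnyak's convergence theorem \cite{Res}; see \cite{Tro} for the formulation on closed surfaces.

\begin{theorem}\label{T:Res}
If $\mu_n\to\mu$ weakly, then $m_{\mu_n}\to m_\mu$. \qed
\end{theorem}

In particular, every flat metric is a limit of smooth negatively curved metrics. We need a converse with some control on the zeros.

\begin{lemma}\label{L:approx}
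Let $m$ be smooth and negatively curved. There are $q$--flat metrics $\varphi_q$, for $q\geq2$, such that $\varphi_q\to m$ and all zeros of $\varphi_q$ have order at most $g+3$. Moreover, for each open disk there is $c>0$ such that, for large $q$, the disk contains at least $cq$ multiple zeros of $\varphi_q$.
\end{lemma}

\begin{proof}
Let $-\mu$ be the curvature measure of $m$. Choose sets of
\[ N_q=\lfloor (q(2g-2)-g)/2\rfloor \]
distinct points that equidistribute with respect to $\mu$. By Riemann--Roch, the space of holomorphic $q$--differentials has dimension $q(2g-2)-g+1>2N_q$. So some $s_q\neq0$ vanishes twice at each chosen point. This accounts for all but at most $g+1$ of its zeros. Thus $\frac{2\pi}{q}\operatorname{div}(s_q)\to\mu$, and suitable multiples of $|s_q|^{2/q}$ converge to $m$ by Theorem~\ref{T:Res}.
\end{proof}

\section{Examples}\label{S:examples}

We first describe a surgery, and then use it to build isospectral families.

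\subsection{Splitting a cone point.}\label{S:split}

The surgery is a version of the familiar operation of breaking up a zero; compare \cite{KZ}. Let $\mathcal C$ be the Euclidean cone with excess $\kappa\in(0,2\pi)$, and let $\Theta=\R/(2\pi+\kappa)\Z$ be its circle of directions. Choose disjoint closed arcs $I_1,\dots,I_r\subset\Theta$ whose lengths $\kappa_j>0$ add up to $\kappa$. Collapsing each arc to a point gives a map $\pr\colon\Theta\to\R/2\pi\Z$. Put $\theta_j=\pr(I_j)$.

For each $j$, cut the Euclidean plane along the ray $\{te^{i\theta_j}:t\geq1\}$ and insert a sector of angle $\kappa_j$; see Figure~\ref{F:plane}. The result is a CAT(0) plane $\Pi$ with cone points of excess $\kappa_1,\dots,\kappa_r$. The geodesic rays from the origin of $\Pi$ are labeled by $\Theta$. The ray labeled $\xi$ sets out in direction $\pr(\xi)$, and if $\xi\in I_j$, it continues from the cone point into the inserted sector in the direction specified by $\xi$.

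\begin{figure}[ht]
\begin{tikzpicture}[scale=1]
\draw[dotted] (0,0) circle (1);
\foreach \a/\j in {20/1,130/2,250/3}{
\draw[dashed] (0,0) -- (\a:1);
\draw[very thick] (\a:1) -- (\a:2);
\fill (\a:1) circle (0.06);
\node at (\a:2.3) {$\kappa_{\j}$};}
\fill (0,0) circle (0.04);
\node at (0.2,-0.2) {$0$};
\end{tikzpicture}
\caption{The plane $\Pi$ has a sector inserted along each heavy ray.}
\label{F:plane}
\end{figure}

\begin{lemma}\label{L:cone}
The complement of some compact disk $D\subset\Pi$ is isometric to the complement of a ball about the apex of $\mathcal C$. The isometry sends the point at distance $t$ along the ray labeled $\xi$ to a point with polar coordinates $(t+O(1),\,\xi+O(1/t))$, uniformly in $\xi$.
\end{lemma}

\begin{proof}
The pairs $(t,\xi)$ with $t>1$ are coordinates outside the unit disk. The developing map of the universal cover of this region has the form $(t,\xi)\mapsto b(\xi)+te^{i\xi}$, with $b\colon\R\to\CC$ continuous. Its holonomy is a rotation through $\kappa\notin2\pi\Z$, and we translate the center of this rotation to $0$. Then $|b|$ is periodic, hence bounded. So for large $t$ the developing map descends to a proper local isometry into $\mathcal C$ of the stated form. This map has degree one, and is therefore an isometry over the complement of a large ball.
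\end{proof}

Now let $\varphi$ be a flat metric with a cone point $x$ of excess $\kappa$, and identify the directions at $x$ with $\Theta$. For small $\epsilon>0$, replace a ball about $x$ by the rescaled disk $\epsilon D$. We say that the resulting flat metric $\varphi^\epsilon$ is obtained by \emph{splitting $x$ along $I_1,\dots,I_r$}. The old and new disks have diameter $O(\epsilon)$, so $\varphi^\epsilon\to\varphi$ as $\epsilon\to0$. The holonomy of $\varphi^\epsilon$ is generated by that of $\varphi$ and the rotations through the $\kappa_j$.

\subsection{Isospectral families.}

Since the boundary of $\epsilon D$ is a round circle in a cone, the disk can be rotated before it is glued in.

\begin{prop}\label{P:family}
Let $\Sigma\neq\emptyset$, and let $\varphi$ be a $q$--flat metric with zeros $x_1,\dots,x_N$ of orders between $2$ and $q-1$. Suppose that every curve in $\Sigma$ has a geodesic representative disjoint from a fixed neighborhood of $\{x_1,\dots,x_N\}$. Then $\Flat_q(S)$ contains a $\Sigma$--isospectral family with $N$ parameters.
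\end{prop}

\begin{proof}
Inside the given neighborhood, split each $x_j$ into two cone points whose excesses are multiples of $2\pi/q$. Rotate the $j$th new disk through an angle $t_j\in\R$. This gives a continuous family of $q$--flat metrics, all of the same area. The given representatives remain local geodesics, so $\lambda_\Sigma$ is constant.

In a $q$--flat metric, the angle between two oriented segments is defined modulo $2\pi/q$. The set of all angles between saddle connections is a countable invariant of the isometry class. Fix a segment of one of the given closed geodesics. In every metric of the family it lies on a saddle connection or is parallel to one. Its angle with the saddle connection joining the two cone points of the $j$th disk is $t_j$ plus a constant. So an isometry class allows only countably many values of each $t_j$.
\end{proof}

\subsection{Simple closed curves.}

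Here we find a double zero that simple closed geodesics avoid.

\begin{theorem}\label{T:simple}
Let $\mathcal S$ be the set of simple closed curves on $S$. For every $g\geq2$ and $q\geq8$, there is an $\mathcal S$--isospectral family with one parameter in $\Flat_q(S)$.
\end{theorem}

Set $\theta=2\pi/q\leq\pi/4$. The construction starts with a sphere.

\begin{lemma}\label{L:sphere}
There is a sphere $X$, glued from Euclidean triangles $ABp$, $BCp$, $CAp$ and $ABC$ in the pattern of a tetrahedron, with cone angles
\[ \theta,\quad 2\pi-4\theta,\quad \theta,\quad 2\pi+2\theta \qquad\text{at}\qquad A,\ B,\ C,\ p, \]
such that the angles of $ABp$ and $ABC$ at $B$ both exceed $(\pi-\theta)/2$.
\end{lemma}

\begin{proof}
We use parameters $a',\eta,r$. The triangle $ABp$ has $|AB|=1$, angle $a'$ at $A$, and angle $2\theta+2\eta$ at $p$. The triangles $BCp$ and $CAp$ have $|pC|=r$ and angle $\pi-\eta$ at $p$. This determines the sides of $ABC$ and makes the cone angle at $p$ equal to $2\pi+2\theta$.

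Consider first the degenerate case $\eta=0$, where $|AC|=|Ap|+r$ and $|BC|=|Bp|+r$. The angle $\psi$ of $ABC$ at $C$ satisfies
\[ 1=(|Ap|-|Bp|)^2+4(|Ap|+r)(|Bp|+r)\sin^2(\psi/2). \]
So $\psi$ decreases from $2\theta$ to $0$, with nonzero derivative, as $r$ runs from $0$ to $\infty$. Choose $r$ with $\psi=\theta$, and let $a$ be the angle of $ABC$ at $A$. The law of sines gives
\[ \cos a'-\tan\theta\,\sin a'=|Ap|-|Bp|=|AC|-|BC|=\cos a-\tan(\theta/2)\sin a. \]
The right side is decreasing for $0<a<\pi-\theta$. Hence $a>a'$, and $a\to0$ as $a'\to0$. So there are $0<a_0<a_1<\theta/2$ such that the total angle $a+a'$ at $A$ is less than $\theta$ when $a'=a_0$ and greater than $\theta$ when $a'=a_1$.

Now take $\eta>0$ small. By the implicit function theorem, we can choose $r$ continuously in $a'\in[a_0,a_1]$ so that the cone angle at $C$ is $\theta$. By the intermediate value theorem, the cone angle at $A$ is $\theta$ for some $a'$. The four cone angles add up to $4\pi$, which gives the one at $B$. Since $\theta\leq\pi/4$ and $\eta$ is small, the angle of $ABp$ at $B$ is
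\[ \pi-2\theta-2\eta-a'>\pi-5\theta/2\geq(\pi-\theta)/2. \]
The angle of $ABC$ at $B$ exceeds $\pi-2\theta\geq\pi/2$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0) node[left]{$A$} -- (4,-1.6) node[below]{$B$} -- (6.2,-0.1) node[right]{$C$} -- (4.7,0.7) node[above right]{$p$} -- (4,1.6) node[above]{$B'$} -- cycle;
\draw (0,0) -- (6.2,-0.1);
\draw (0,0) -- (4.7,0.7);
\draw[dashed,thick] (4,-1.6) -- (4,1.6);
\fill (4.7,0.7) circle (0.06);
\end{tikzpicture}
\caption{The three triangles at $A$, not to scale. The dashed segment is a loop based at $B$ that misses $p$.}
\label{F:sphere}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{T:simple}]
Let $\widehat X$ be the metric completion of the universal cover of $X-\{A,B,C\}$. It is CAT(0), and we call the added points \emph{tips}. A sphere with three punctures has six isotopy classes of essential simple arcs. Each lift of one of them joins two tips, and we claim that the geodesic between these tips contains no lift of $p$.

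The three arcs between distinct punctures are realized by the edges of $ABC$. The arc from $A$ to itself is realized by following $AB$, turning once around $B$, and returning. This is a geodesic because $2\pi-4\theta\geq\pi$. The same applies to $C$. For the last arc, cut along $AB$ and lay out the three triangles at $A$ as in Figure~\ref{F:sphere}. The isosceles triangle $ABB'$ has base angles $(\pi-\theta)/2$. By Lemma~\ref{L:sphere}, both $C$ and $p$ lie strictly beyond the line $BB'$. So the segment $BB'$ realizes the arc from $B$ to itself, and the claim holds.

Fix a small $\delta>0$ such that the $3\delta$--neighborhood of each of these geodesics contains no lift of $p$, and no tips other than those on the geodesic. Within distance $\delta/2$ of each of $A,B,C$, remove a polygon centered at that point. At $A$ and at $C$ it is one isosceles triangle of apex angle $\theta$, and at $B$ it is a pair of isosceles triangles of apex angle $\pi-2\theta$. What remains is a pair of pants $P$ whose boundary corners have angles greater than $\pi$.

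The cone angles of the sphere $X$ are multiples of $\theta$, so its metric comes from a meromorphic $q$--differential. After rotating the polygons, we may assume that this differential is real along $\partial P$. At $B$ this uses that $\pi-2\theta$ is a multiple of $\pi/q$. The double of $P$ is then a $q$--flat surface of genus $2$. For higher genus, insert a Euclidean cylinder along the boundary curve around $A$. Cut $g-2$ pairs of parallel slits of equal length in this cylinder, and reglue each pair crosswise by translations. We obtain a $q$--flat metric on $S$ in which $P$ is bounded by closed geodesics and $p$ is a double zero.

Let $\gamma$ be a simple closed curve. If $\gamma$ does not cross $\partial P$, it has a geodesic representative in the locally convex subsurface $S-\operatorname{int}P$. Otherwise, consider an axis of $\gamma$ that meets the interior of a lift $\tP\subset\tS$ of $P$. It meets $\tP$ in a segment joining two boundary lines $L_1,L_2$. Since $\gamma$ is simple, these lines are joined by a lift of one of the six arcs. Regard $\tP$ also as a subset of $\widehat X$, and let $U$ be the closed $\delta$--neighborhood of the geodesic between the tips enclosed by $L_1$ and $L_2$. The set $U$ is convex in $\widehat X$, and each lifted polygon either lies in its interior or is disjoint from it. So $U\cap\tP$ is closed, connected and locally convex in $\tS$, hence convex. It contains $L_1$ and $L_2$, and therefore contains the segment.

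In both cases the representative of $\gamma$ misses the $\delta$--ball about $p$, and Proposition~\ref{P:family} applies.
\end{proof}

\subsection{Dense and non-dense sets.}\label{S:sets}

The curves with at most $k$ self-intersections form a non-dense set \cite{BS}. So do the curves represented in a finitely generated subgroup $H<\Gamma$ of infinite index. Indeed, $H$ is convex cocompact with nowhere dense limit set. Its closed geodesics therefore lie in a compact nowhere dense subset of the unit tangent bundle of $\tS/H$. The image of this subset in the unit tangent bundle of $S$ is again compact and nowhere dense. On the other hand, a subgroup of finite index contains a power of every element. With Theorem~\ref{T:smooth} and \cite{Otal,Croke}, this gives the statement about subgroups in the introduction.

A dense set need not be spectrally rigid. Let $\iota$ be a hyperelliptic involution of a hyperbolic metric on $S$. The lifts of its fixed points are centers of half-turns that lift $\iota$. The product of two distinct such half-turns lies in $\Gamma$, has an axis through both centers, and is conjugated to its inverse by either half-turn. These axes are dense in $\G$. So the set $\Sigma$ of curves preserved by $\iota$ is dense, and $\lambda_\Sigma(\varphi)=\lambda_\Sigma(\iota^*\varphi)$ for all $\varphi$. When $q\geq3$, both eigenspaces of $\iota$ on holomorphic $q$--differentials are nonzero, and a differential in neither of them gives $\iota^*\varphi\neq\varphi$.

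\section{Main Theorem}\label{S:main}

We now turn to arbitrary sets of curves.

\bigskip

\noindent{\bf Theorem~\ref{T:main}.}
{\em (1) If $\Sigma$ is not dense, then for some $c>0$ and all large $q$ there is a $\Sigma$--isospectral family in $\Flat_q(S)$ with at least $cq$ parameters. (2) If $\Sigma$ is dense, then it is locally spectrally rigid over every $\Flat_q(S)$.}

\bigskip

For (1), the goal is to produce a single hidden point. We first find a cone point from which $\Lambda$--geodesics leave in very few directions, and then split it.

\begin{lemma}\label{L:few}
Suppose $\Lambda\neq\G$, and let $\varphi_q\to m$ be as in Lemma~\ref{L:approx}. For all large $q$ and every cone point $x$ of $\varphi_q$, the set $E$ of directions in which $\Lambda$--geodesics leave $x$ is compact and countable.
\end{lemma}

\begin{proof}
Compactness follows from Lemma~\ref{L:limits}. Suppose that $E$ is uncountable, for some $x$, for infinitely many $q$, and consider only these $q$. Let $Y_q$ be the holonomy cover and $d_q$ its degree. The cone points have positive excess at most $2\pi(g+3)/q$, so $d_q\to\infty$.

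Some direction in $E$ lifts to a direction on $Y_q$ that contains no saddle connection. The corresponding half of a $\Lambda$--geodesic lifts to a dense ray in $Y_q$. Every complete nonsingular line of $Y_q$ in this direction is a limit of segments of the ray, so it projects to a $\Lambda$--geodesic. Only countably many lines in this direction are singular. Thus almost every point of $(S,\varphi_q)$ lies on $d_q$ oriented $\Lambda$--geodesics with equally spaced directions.

Let $\sigma$ be an $m$--geodesic in $\tS$ whose endpoints are not in $\Lambda$. Choose points $y_q\to\sigma(0)$ with the property just described, and let $\rho_q$ be the $\varphi_q$--ray from $y_q$ to $\sigma(+\infty)$. There is a $\Lambda$--geodesic $\sigma_q$ with $\sigma_q(0)=y_q$ making an angle at most $\pi/d_q$ with $\rho_q$. By CAT(0) comparison, the distance from $\sigma_q(-1)$ to $\rho_q(1)$ is at least $2\cos(\pi/(2d_q))$.

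Along a subsequence, $\rho_q$ converges to the forward half of $\sigma$, and $\sigma_q$ converges to a $\Lambda$--geodesic $\sigma_\infty$ of $m$. We have $\sigma_\infty(0)=\sigma(0)$, and the distance from $\sigma_\infty(-1)$ to $\sigma(1)$ is $2$. Since $m$ is smooth, $\sigma_\infty=\sigma$. This contradicts the choice of $\sigma$.
\end{proof}

\begin{lemma}\label{L:hide}
If $\Lambda\neq\G$, then every smooth negatively curved metric is a limit of flat metrics that have a hidden point.
\end{lemma}

\begin{proof}
Take $\varphi=\varphi_q$, $x$ and $E$ as in Lemma~\ref{L:few}, with $q$ so large that the excess $\kappa$ of $x$ is less than $2\pi$. The set $E$ is compact and has measure zero. So it lies in the interiors of finitely many disjoint closed arcs $I_1,\dots,I_r$, which we may enlarge to have total length exactly $\kappa$. After sliding the arcs slightly, no two of the points $\theta_j=\pr(I_j)$ are antipodal.

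Let $\varphi^\epsilon$ be obtained by splitting $x$ along these arcs, and let $o^\epsilon$ be the point corresponding to the origin of $\Pi$. We claim that $o^\epsilon$ is hidden for small $\epsilon$. If not, there are $\Lambda$--geodesics $\sigma^\epsilon$ through $o^\epsilon$ for a sequence $\epsilon\to0$. For a time independent of $\epsilon$, the two halves of $\sigma^\epsilon$ follow rays of $\epsilon\Pi$. Their labels $\xi_\pm^\epsilon$ have antipodal images under $\pr$, because the origin is not a cone point.

Pass to a subsequence along which $\xi_\pm^\epsilon\to\xi_\pm$ and $\sigma^\epsilon$ converges to a $\Lambda$--geodesic of $\varphi$. By Lemma~\ref{L:cone}, this limit leaves $x$ in the directions $\xi_+$ and $\xi_-$. Both therefore lie in $E$. Then $\pr(\xi_+)$ and $\pr(\xi_-)$ are antipodal points among the $\theta_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
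In negative curvature, the union of the $\Lambda$--geodesics is the closure of the union of the geodesics of $\Sigma$. So the metrics in question are those with a hidden point, and they form an open set by Lemma~\ref{L:limits}. A flat metric given by Lemma~\ref{L:hide} is a limit of smooth negatively curved metrics, and these eventually have a hidden point by Lemma~\ref{L:limits}. This proves density.

If $m$ has a hidden disk, consider the metrics $e^{2f}m$, where $f$ is smooth, $C^2$--small, supported in the disk, and chosen to preserve total area. They are negatively curved and have the same $\lambda_\Sigma$. An isometry between two of them is a conformal or anticonformal automorphism of $(S,m)$. So each isometry class contains only finitely many of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
We may assume $\Sigma\neq\emptyset$. By Theorem~\ref{T:smooth}, some smooth negatively curved metric $m$ has a hidden closed disk. Let $\varphi_q\to m$ be as in Lemma~\ref{L:approx}. For all large $q$ the disk is hidden for $\varphi_q$, and its interior contains at least $cq$ zeros of orders between $2$ and $g+3<q$. Now apply Proposition~\ref{P:family}.
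\end{proof}

For (2), we will show that constancy of the lengths in a dense set forces the length of every saddle connection to be a rational function of the real and imaginary parts of the periods. Two lemmas show that this leaves no room for a deformation. The first is the statement of B\"uchi type that we need; compare \cite{Vojta,SV}.

\begin{lemma}\label{L:squares}
Let $L$ be a finitely generated field extension of $\CC$, and let $V\subset L$ be a finite dimensional $\CC$--subspace. There is $N\geq2$ with the following property. Suppose $u,v,u',v'\in V$ satisfy $vv'\neq0$ and $u/v\neq u'/v'$. If $(u+kv)(u'+kv')$ is a square in $L$ for $N$ distinct integers $k$, then $u/v\in\CC$.
\end{lemma}

\begin{proof}
We may assume $L\neq\CC$. Let $t_1,\dots,t_d$ be a transcendence basis, and let $F_j$ be the algebraic closure of $\CC(t_i:i\neq j)$ in an algebraic closure of $L$. Then $LF_j$ is the function field of a smooth projective curve $X_j$ over $F_j$, of some genus $g_j$. The poles of all elements of $V$ on $X_j$ are bounded by one effective divisor, of some degree $D_j$. Put $N=2+\max_j(2g_j+9D_j)$.

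Let $\tau=u/v$ and $\tau'=u'/v'$, and suppose $\tau\notin\CC$. Then $\partial\tau/\partial t_j\neq0$ for some $j$, so $\tau$ is nonconstant on $X_j$. Both $\tau$ and $\tau'$ have degree at most $D_j$. Let $T\subset X_j$ consist of the ramification points of $\tau$, the zeros of $\tau-\tau'$, the poles of $\tau'$, and the zeros and poles of $v$ and $v'$. By Riemann--Hurwitz,
\[ |T|\leq(2g_j+2D_j)+2D_j+D_j+4D_j<N. \]
So one of the given integers $k$ has $-k\notin\tau(T)$. At any zero of $\tau+k$, the function $(u+kv)(u'+kv')=vv'(\tau+k)(\tau'+k)$ has a simple zero. It is therefore not a square.
\end{proof}

The second lemma supplies saddle connections with periods $u+kv$. Let $(Y,\omega)$ be a translation surface with singular set $Z\neq\emptyset$. A \emph{progression of length $M$} consists of oriented saddle connections $e_1,\dots,e_M$ and a closed curve $\beta\subset Y-Z$ with the following properties.
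\begin{enumerate}
\item[(i)] The $e_k$ share an initial point and a terminal point, and at each of these their directions lie in an arc of length less than $\pi$.
\item[(ii)] The loop that follows $e_k$ and returns along $e_l$, cutting across these two arcs near the endpoints, is homologous to $(k-l)\beta$ in $Y-Z$.
\item[(iii)] The periods of $e_1$ and $\beta$ are linearly independent over $\R$.
\end{enumerate}
Thus $[e_k]=\alpha+k\beta$ for some $\alpha\in H_1(Y,Z;\Z)$. The basic example crosses a cylinder with core $\beta$ between two fixed singular points of its boundary, each $e_k$ winding once more than the last. Progressions persist under small deformations in the stratum, and are preserved by $h_t$.

\begin{lemma}\label{L:prog}
Let $M\geq2$.
\begin{enumerate}
\item[(a)] Let $F$ be a homomorphism from $H_1(Y,Z;\Z)$ to the additive group of a field containing $\CC$. If $F(\alpha)\int_\beta\omega=F(\beta)\int_\alpha\omega$ for every progression of length $M$, then $F$ is a scalar multiple of the period homomorphism $\int\omega$.
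\item[(b)] For each direction $\xi$ at a point of $Z$ and each $\delta>0$, there is a progression of length $M$ whose initial directions are all within $\delta$ of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Smillie and Weiss, there are $t_j$ such that $h_{t_j}Y$ converges to a surface $Y_\infty$ that decomposes into horizontal cylinders. We may assume that the $t_j$ are all nonnegative or all nonpositive. Any finite collection of saddle connections and progressions of $Y_\infty$ persists on $h_{t_j}Y$ for large $j$, and $h_{-t_j}$ carries it to $Y$.

For (a), choose a progression in each horizontal cylinder of $Y_\infty$ for each pair of singular points on its opposite boundary circles. Carry these and the horizontal saddle connections to $Y$, and identify the homology groups accordingly. For a cylinder $Q$, let $H_Q$ be the subgroup generated by the saddle connections crossing $Q$. By hypothesis, $F=\lambda_Q\int\omega$ on $H_Q$ for some scalar $\lambda_Q$. Each saddle connection in $\partial Q$ is a difference of two crossing ones, so lies in $H_Q$, and it has nonzero period on $Y$. Hence adjacent cylinders have the same $\lambda_Q$. Since $Y_\infty$ is connected and the $H_Q$ generate the relative homology, (a) follows.

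For (b), first rotate $Y$ so that $\xi$ points horizontally to the right. Along a subsequence, $\xi$ corresponds to a fixed horizontal separatrix of $Y_\infty$. Take the cylinder just above this separatrix if $t_j\leq0$, and the one just below it otherwise. Winding many times gives a progression in this cylinder that starts within $\delta/2$ of the separatrix. By the choice of side, $h_{-t_j}$ does not increase the angles with $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
Suppose that $\varphi_n\to\varphi$ in $\Flat_q(S)$, with $\varphi_n\neq\varphi$ and $\lambda_\Sigma(\varphi_n)=\lambda_\Sigma(\varphi)$. Represent these metrics by $q$--differentials $s_n\to s$ that converge smoothly on $S$, along with their complex structures. Then the distance functions converge uniformly. The cone points of $\varphi_n$ fall into nonempty \emph{clusters}, one shrinking to each cone point of $\varphi$. Let $(Y,\omega)$ be the holonomy cover of $\varphi$, with singular set $Z$. Outside any fixed neighborhood of $Z$, and for large $n$, the lift of $s_n$ has a $q$th root $\omega_n$. These are closed $1$--forms with $\omega_n\to\omega$.

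Fix a nonprincipal ultrafilter on $\mathbb N$. From now on, limits are taken along it, and assertions about $n$ are meant for a set of $n$ in the ultrafilter. In particular, any sequence with finitely many values may be treated as constant. Sequences of real and complex numbers define elements of the ultrapowers ${}^*\R$ and ${}^*\CC$. The first of these is an ordered field containing $\R$.

Choose a Delaunay triangulation of $\varphi_n$; see \cite{BoSp}. Its vertices are the cone points, and each triangle lifts to a triangle inscribed in a Euclidean disk in $\tS$ with no cone point in its interior. The number of edges and their lengths are bounded independently of $n$. Let $z_1,\dots,z_r\in{}^*\CC$ be the periods of the edges, and set
\[ K=\R(\operatorname{Re}z_1,\operatorname{Im}z_1,\dots,\operatorname{Re}z_r,\operatorname{Im}z_r)\subset{}^*\R,\qquad W=\sum_j\CC z_j\subset K(i). \]

\begin{claim}\label{C:rational}
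Let $f_n$ be saddle connections of $\varphi_n$ of bounded length, with period $w\in{}^*\CC$. Then $w\in W$ and $|w|\in K$.
\end{claim}

\begin{proof}[Proof of Claim]
Lift the $f_n$ so that they meet a fixed compact subset of $\tS$. A bounded set meets boundedly many vertices and edges of the lifted triangulations, and $f_n$ crosses each edge at most once. So its period is a sum of boundedly many edge periods multiplied by $q$th roots of unity. Thus $w\in W$, and $|w|^2\in K$.

At each endpoint of $f_n$, the directions that continue $f_n$ as a geodesic form an arc of length at least $2\pi/q$. Choose a subarc of length $\pi/q$ and a geodesic ray in each of its two extreme directions. These rays cut off an arc at infinity, and we call the two arcs so obtained $J_n^-$ and $J_n^+$. Every pair in $J_n^-\times J_n^+$ is joined by a geodesic containing $f_n$. By CAT(0) comparison, the two rays bounding $J_n^\pm$ are at least $2t\sin(\pi/(2q))$ apart at time $t$. Their limits therefore have distinct endpoints. By Lemma~\ref{L:limits}, there are fixed nonempty open arcs $J^\pm\subset J_n^\pm$.

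Since $\Sigma$ is dense, some $\gamma\in\Sigma$ is represented by an element with fixed points in $J^-\times J^+$. So $f_n$ lies on a closed $\varphi_n$--geodesic representing $\gamma$. This geodesic is a concatenation of saddle connections. Their number is bounded, since a lifted segment of bounded length passes through boundedly many cone points. Let $w=w_1,\dots,w_k\in W$ be their periods. Then
\[ |w_1|+\dots+|w_k|=\ell_\varphi(\gamma)\in\R\subset K. \]
The field $K(|w_1|,\dots,|w_k|)\subset{}^*\R$ is Galois over $K$. An element of the Galois group sends each $|w_j|$ to $\pm|w_j|$ and fixes their sum. As the $|w_j|$ are all positive, it fixes each of them. Hence $|w|\in K$.
\end{proof}

Let $N$ be given by Lemma~\ref{L:squares} for $L=K(i)$ and $V=W+\overline W$. Taking $u'=\bar u$ and $v'=\bar v$ in that lemma, Claim~\ref{C:rational} has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose $u,v\in{}^*\CC$ have limits $u_0,v_0\in\CC$ that are linearly independent over $\R$. If, for $N$ integers $k$, the element $u+kv$ is the period of a sequence of saddle connections of $\varphi_n$, then $u/v=u_0/v_0$.
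\end{itemize}
Indeed, two values of $k$ show that $u,v\in W$. The lemma then shows that $u/v$ is a constant, so it equals its limit.

\begin{claim}\label{C:clusters}
Every cluster is a single point.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose not. The shortest saddle connection of $\varphi_n$ is a Delaunay edge, and its length tends to $0$. The area does not tend to $0$, so some triangle has both an edge whose length tends to $0$ and an edge whose length does not. Lift this triangle to a fixed compact part of $\tS$. Let $p_1,p_2$ be the endpoints of the short edge, and let $D_n$ be the circumscribed disk. The $D_n$ converge to a Euclidean disk $D_\infty$ of $\varphi$, and $p_1,p_2$ converge to a cone point $x\in\partial D_\infty$.

Apply Lemma~\ref{L:prog}(b) with $M=q(2g-2)N$ and $\delta=\pi/(4q)$, taking for $\xi$ a direction on $Y$ that corresponds to the inward normal of $D_\infty$ at $x$. We obtain a progression $e_1,\dots,e_M,\beta$. Each $e_k$ projects to $S$ and lifts to a saddle connection $\tilde e_k$ that starts at $x$ and enters the interior of $D_\infty$.

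In the lifted cluster at the far end of $\tilde e_k$, choose a point $y_k$ minimizing the sum of the $\varphi_n$--distances to $p_1$ and $p_2$. We check that the geodesics $[p_1,y_k]$ and $[p_2,y_k]$ are saddle connections. They converge to $\tilde e_k$, so they can meet cone points only in the clusters at its two ends. Each begins with a segment of definite length inside the convex disk $D_n$, which rules out the near cluster. Suppose that $[p_1,y_k]$, say, contains another point $y'$ of the far cluster. Minimality and the triangle inequality force $y_k\in[y',p_2]$. Then the path through $p_1,y',y_k,p_2$ is a local geodesic, hence a geodesic. This is impossible, since the distance from $p_1$ to $p_2$ tends to $0$.

Let $w_{1,k},w_{2,k}\in{}^*\CC$ be the periods of these two saddle connections, computed with the branch $\omega_n$ along $e_k$. Both have limit $\int_{e_k}\omega$. However,
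\begin{equation}\label{E:differ}
w_{1,k}\neq w_{2,k}.
\end{equation}
Otherwise the two segments would be parallel in $D_n$, and the angles of the triangle $p_1p_2y_k$ at $p_1$ and $p_2$ would add up to $\pi$. Its angle at $y_k$ is positive, which contradicts the CAT(0) inequality.

There are at most $q(2g-2)$ cone points in $S$. So there is a set of $N$ indices $k$ for which the $y_k$ all have the same image $y\in S$. Let $k\neq l$ be two such indices, fix $j\in\{1,2\}$, and consider the images in $S$ of $[p_j,y_k]$ and $[p_j,y_l]$. Join them by a short segment at a small fixed distance from each of their two common endpoints. This cuts off two triangles, and neither has a cone point in its interior. For the first, this is because it lies in the image of $D_n$. In the second, the limits of the two angles opposite $y$ have sum at least $\pi-2\delta$. By Gauss--Bonnet, its interior has total excess less than $2\pi/q$, hence zero.

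The chosen branch of $s_n^{1/q}$ therefore extends over both triangles, and property (ii) of a progression gives
\[ w_{j,k}-w_{j,l}=(k-l)v,\qquad\text{where } v=\Big(\int_\beta\omega_n\Big)_n. \]
So $w_{j,k}=u_j+kv$ for our $N$ indices, where $u_1$ and $u_2$ have the same limit. By property (iii) and $(*)$, we get $u_1/v=u_2/v$. This contradicts \eqref{E:differ}.
\end{proof}

By Claim~\ref{C:clusters}, after small isotopies $s_n$ and $s$ have the same zeros with the same orders. So $\omega_n$ is defined on all of $Y$, and $(Y,\omega_n)\to(Y,\omega)$ within a stratum. Define
\[ F\colon H_1(Y,Z;\Z)\to{}^*\CC,\qquad F(\alpha)=\Big(\int_\alpha\omega_n\Big)_n. \]
Every progression of length $N$ on $(Y,\omega)$ persists on $(Y,\omega_n)$ and projects to saddle connections of $\varphi_n$. By $(*)$, the hypothesis of Lemma~\ref{L:prog}(a) holds. Hence there are $\lambda_n\in\CC$ such that all periods of $\omega_n$ are $\lambda_n$ times those of $\omega$.

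A triangulation of $\varphi$ by saddle connections persists in $\varphi_n$, and its edge lengths are all multiplied by $|\lambda_n|$. So $\varphi_n$ is isotopic to $\varphi$ rescaled by $|\lambda_n|$. Comparing the lengths of any one curve of $\Sigma$ gives $|\lambda_n|=1$. Thus $\varphi_n=\varphi$, a contradiction.
\end{proof}

\section{Questions}

We close with three problems that our arguments do not settle.

In genus $2$ the hyperelliptic involution preserves every simple closed curve. By Section~\ref{S:sets} and \cite{DLR}, the simple closed curves are therefore spectrally rigid over unit area $q$--flat metrics in that genus exactly when $q\leq2$. In higher genus, Theorem~\ref{T:simple} leaves five values of $q$.

\begin{question}
For $g\geq3$ and $3\leq q\leq7$, are the simple closed curves spectrally rigid over $\Flat_q(S)$?
\end{question}

Our mechanism cannot work when $q\leq4$. A cone point hidden from the simple closed curves lies inside an ideal triangle, so its excess is less than $\pi$.

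The fibers in Theorem~\ref{T:main}(2) meet each compact set in finitely many points, but the proof gives no control over degenerating metrics.

\begin{question}
If $\Sigma$ is dense, is $\lambda_\Sigma$ finite-to-one on $\Flat_q(S)$?
\end{question}

Finally, Lemma~\ref{L:prog} is applied on a compact translation cover, which exists only when the holonomy is finite.

\begin{question}
Can a dense set of curves have constant lengths along a nontrivial deformation of flat metrics with infinite holonomy?
\end{question}

\end{document}
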